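\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,times,hyperref}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\res{\operatorname{res}}
\newcommand\In{\mathrm{in}}
\newcommand\out{\mathrm{out}}
\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cU{\mathcal U}
\newcommand\pa{\partial}
\newcommand\vt{\vartheta}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Open Wave-Guide Networks That Do Not Radiate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
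We determine which transitions between guided modes can be carried out, with no
loss to radiation, by a planar network of open dielectric wave-guides. The model
is the scalar Helmholtz equation at a fixed frequency, with a homogeneous
cladding, and the network may include finitely many auxiliary arms. A family of
transitions is lossless for some network if and only if it conserves flux and,
for each propagation constant, satisfies a half-plane condition. Thus there are
exactly lossless Y-branches, and lossless directional couplers with any crossing
angle. There are no lossless bends, mirrors, T-splitters, or tapers between
different propagation constants. Necessity is proved by continuing Fourier
transforms from one arm to the next. For sufficiency we cancel the evanescent
tails of the modes with weak auxiliary arms, and then show that the resulting
solutions extend across a suitable interaction zone.
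\end{abstract}

\tableofcontents

\section{Introduction}
An open wave-guide confines a wave without walls, by total internal reflection.
Where such guides bend, branch or cross, part of the guided power usually
escapes into the cladding. Much work in integrated optics is devoted to making
this loss small, see for example~\cite{Man}, and one attraction of photonic
crystals is that a band gap removes it altogether~\cite{Fan}. We ask when the
loss can be made exactly zero in a homogeneous cladding, and answer this
question for the time harmonic scalar model
\begin{equation}\label{helm}
 (\Delta+V(x))u=0,\qquad u\in H^2_{\mathrm{loc}}(\bbR^2).
\end{equation}

\subsection{Lossless transitions in wave-guide networks}
Fix the wave number $k>0$ of the cladding. To a direction
$\theta\in\bbR/2\pi\bbZ$ we attach the Cartesian coordinates $(s,y)$ obtained by
rotating the axes through $\theta$. A \emph{profile} is a real, compactly
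supported step function $q(y)$ with $k^2+q>0$. A \emph{network} is a real
function $V\in L^\infty(\bbR^2)$, with $\inf V>0$, that equals
\[
 k^2+\sum_{\theta\in\Theta}q_\theta(y)\,1_{\{s>0\}}
\]
outside a disc, the \emph{interaction zone}. Here $\Theta$ is finite, and each
term, called an \emph{arm}, is written in its own coordinates. We set
$q_\theta=0$ for $\theta\notin\Theta$.

A \emph{mode} of $q$ is a real $L^2$-solution of $\phi''+q\phi=\kappa^2\phi$,
with $\kappa>0$. Its \emph{propagation constant} is
$\beta=\sqrt{k^2+\kappa^2}$, and we normalize it by $\beta\int\phi^2=1$. A
\emph{system of channels} consists of finitely many profiles $q^0_\theta$,
together with $N$ of their modes. These are labeled by distinct pairs
$(\theta_m,\beta_m)$. A network \emph{has these channels} if, for each $m$, its
profile in the direction $\theta_m$ has a mode $\phi_m$ with propagation
constant $\beta_m$. It may also have other arms and other modes.

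\begin{definition}
Let $\chi$ be a smooth function, equal to $0$ for $s<0$ and to $1$ for $s>1$. A
solution of~\eqref{helm} is \emph{radiation-free} if
\begin{equation}\label{radfree}
\begin{gathered}
 u=\sum_{m=1}^N\chi(s_m)\left[a^{\In}_me^{-i\beta_ms_m}
   +a^{\out}_me^{i\beta_ms_m}\right]\phi_m(y_m)+v,\\
 \lim_{r\to\infty}\frac1r\int_{|x|<r}|v|^2\,dx=0.
\end{gathered}
\end{equation}
In this case we say that the transition $a^{\In}\to a^{\out}$ is
\emph{lossless} for $V$.
\end{definition}

A cylindrical wave carrying power has size $r^{-1/2}$, so~\eqref{radfree} says
that no such wave is present. Radiation conditions for networks are given
in~\cite{EM,EMQV}; we shall not need them. Since $V$ is real, it is enough to
study real solutions, for which $a^{\In}=a$ and $a^{\out}=\bar a$. We let
$E_V\subset\bbC^N$ be the real vector space of the amplitudes $a$ of real
radiation-free solutions. A transition is lossless if and only if
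$a^{\In}+\overline{a^{\out}}$ and $i(a^{\In}-\overline{a^{\out}})$ belong to
$E_V$. We write $a(\theta,\beta)=a_m$ if $(\theta,\beta)=(\theta_m,\beta_m)$,
and $a(\theta,\beta)=0$ if there is no such channel.

\begin{theorem}\label{main}
Fix a system of channels and a real subspace $E\subset\bbC^N$. There is a
network $V$ having these channels, with $E\subset E_V$, if and only if the
following conditions hold.
\begin{enumerate}
\item[(F)] $\Im\sum_m\bar a_ma'_m=0$ for all $a,a'\in E$.
\item[(H)] For every $\theta$ and $\beta$ there are $\lambda,\rho\in\bbC$, with
$\lambda\ne0$ and $|\rho|<1$, such that
\begin{equation}\label{H}
 a(\theta,\beta)=\lambda\left[\,\overline{a(\theta+\pi,\beta)}
 -\rho\,a(\theta+\pi,\beta)\right]
\end{equation}
for every $a\in E$ that satisfies $a(\vt,\beta)=0$ for all
$\vt\in(\theta,\theta+\pi)$.
\end{enumerate}
If they hold, then for any $\epsilon>0$ we can choose $V$ so that
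$\|q_\theta-q^0_\theta\|_\infty<\epsilon$ in every direction $\theta$, and so
that the remainders $v$ decay exponentially.
\end{theorem}

Condition (F) is conservation of flux. The maps
$z\mapsto\lambda(\bar z-\rho z)$ in (H) are exactly the orientation reversing,
real linear automorphisms of $\bbC$. Condition (H) implies:
\begin{enumerate}
\item[(H$_0$)] For each $a\in E$ and each $\beta$, the set
$\{\theta:a(\theta,\beta)\ne0\}$ is empty, or lies in no open half plane.
\end{enumerate}
Indeed, if this set lay in an open half plane, then~\eqref{H} would fail at its
last element in the counterclockwise order. If no two channels with the same
$\beta$ are opposite, then (H$_0$) also implies (H): the vectors considered in
(H) then have $a(\cdot,\beta)=0$.

\subsection{Splitters, bends and couplers}
We call a transition \emph{realizable} if it is lossless for some network having
the given channels. The first corollary treats a single input.

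\begin{corollary}\label{cor1}
Let $a^{\In}=(1,0,\dots,0)$ and $|a^{\out}|=1$.
\begin{enumerate}
\item If $N=2$, the transition is realizable if and only if the two channels are
opposite, $\beta_1=\beta_2$, and $a_2^{\out}\ne0$.
\item Let $N=3$, $\beta_1=\beta_2=\beta_3$ and $a_2^{\out}a_3^{\out}\ne0$. The
transition is realizable if and only if the three directions lie in no closed
half plane, or the first is opposite to one of the others.
\end{enumerate}
\end{corollary}

Thus a symmetric Y-branch whose output arms make an angle less than $\pi$ can
split its input in any non-trivial ratio, with neither reflection nor radiation.
When the angle reaches $\pi$ it must radiate, whatever arms are added.

\begin{corollary}\label{cor2}\leavevmode
\begin{enumerate}
\item Some network having the given channels is lossless for every input
$a^{\In}\in\bbC^N$ if and only if the set $\{(\theta_m,\beta_m)\}$ is invariant
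under $\theta\mapsto\theta+\pi$.
\item Let $N=4$, with equal propagation constants, $\theta_3=\theta_1+\pi$ and
$\theta_4=\theta_2+\pi$. For any $U\in U(2)$ with $U_{11}\ne0$, some network is
lossless for every input and has
$a^{\out}=\left(\begin{smallmatrix}0&U^t\\U&0\end{smallmatrix}\right)a^{\In}$.
\item Suppose that all $\beta_m$ are equal and no two channels are opposite. Let
$\mu$ be the least number of channel directions in a half plane whose boundary
contains none. The largest possible dimension of the space of lossless inputs
is $2\mu$.
\end{enumerate}
\end{corollary}

The exactly lossless open structures that we know of rely on special algebraic
features. Separation of variables underlies the examples of
Kawakami~\cite{Kaw} and the transparent right-angle crossings of
Longhi~\cite{Lon}. Watts et al.~\cite{Wat} match the modes of successive
sections by changing the cladding along with the core. Sukhorukov and
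Akhmediev~\cite{SA} obtain lossless X-junctions from solitons, in the paraxial
approximation. In closed wave-guides, where nothing can radiate, splitters and
mode converters are designed by asymptotic methods in~\cite{CN,CHN}. We are not
aware of an earlier exactly lossless branching for~\eqref{helm} in a homogeneous
cladding, nor of a criterion for one to exist. The closest negative results are
the Rellich theorems of~\cite{Wed,BFHT,ABFH}, which exclude $L^2$-solutions for
various open structures.

Those Rellich theorems are proved using the analyticity of Fourier transforms,
and so is the necessity of (H). As in Epstein~\cite{Ep}, we treat an arm by
transforming along its axis and using the scattering solutions of the transverse
ODE, so that guided modes appear as residues at the zeros of the Wronskian. The
relations linking adjacent arms are functional equations of the kind introduced
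by Malyuzhinets~\cite{Mal}. See~\cite{McG,Lam} for the related ray pictures and
functional equations for three particles on a line.

Section~\ref{s.arm} collects what we need about a single arm, and
Section~\ref{s.nec} proves necessity. In Section~\ref{s.ext} we construct exact
solutions outside a disc, and in Section~\ref{s.core} we extend them to the
plane. The corollaries are proved in Section~\ref{s.cor}. Three appendices
contain the proofs of the technical propositions. We use throughout the unique
continuation property of $\Delta+V$ with $V$ bounded.

\section{Scattering by a Single Arm}\label{s.arm}
Let $q$ be a profile and $\eta\ne0$. A solution of
\begin{equation}\label{ode}
 f''+(\eta^2+q)f=0
\end{equation}
equals $X_\pm e^{i\eta y}+Y_\pm e^{-i\eta y}$ for $\pm y\gg0$. The transfer
matrix $M(\eta)\in SL_2(\bbC)$ takes $(X_-,Y_-)$ to $(X_+,Y_+)$. The
transmission and reflection coefficients are defined by
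\begin{equation}\label{fact}
 M=\begin{pmatrix}1&R_+\\0&1\end{pmatrix}
   \begin{pmatrix}T&0\\0&1/T\end{pmatrix}
   \begin{pmatrix}1&0\\-R_-&1\end{pmatrix},
\end{equation}
or equivalently by
\begin{equation}\label{scat}
 X_+=TX_-+R_+Y_+,\qquad Y_-=TY_++R_-X_-.
\end{equation}
The following facts are classical, see~\cite{DT}. The matrix $M$ is holomorphic
for $\eta\ne0$, so $T$ has no zeros there. For $\Im\eta\ge0$, $\eta\neq0$, the
only poles of $T$ and $R_\pm$ are at the points $i\kappa$ given by the modes.
For real $\eta$ we have $|R_\pm|<1$. A mode equals $c^\pm e^{-\kappa|y|}$ for
$\pm y\gg0$, where
\[
 c^+/c^-=M_{12}(i\kappa),\qquad i\beta c^+c^-M_{22}'(i\kappa)=1.
\]

The next two propositions say that small changes in a profile give considerable
control over its reflection coefficients. They are proved in
Appendix~\ref{a.arm}.

\begin{proposition}\label{p.real}
Let $q$ be a profile, $\epsilon>0$, and let $\eta_1,\dots,\eta_n$ be distinct
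positive numbers. There is a non-zero profile within $\epsilon$ of $q$, in the
sup norm, that has modes with all the propagation constants of $q$, and for
which the $R_+(\eta_l)$ take arbitrarily prescribed values in the open unit
disc.
\end{proposition}

\begin{proposition}\label{p.cplx}
Let $q\ne0$ be a profile, $\epsilon>0$, and let $\eta_1,\dots,\eta_n$ be
distinct non-zero points of the closed first quadrant. There is a profile within
$\epsilon$ of $q$ with the following properties. At the $\eta_l$ in the open
quadrant, $T$ is unchanged and $R_+,R_-$ take arbitrarily prescribed complex
values. At the real $\eta_l$, $M$ is unchanged. At the imaginary $\eta_l$, both
$M$ and $M'$ are unchanged.
\end{proposition}

\section{The Half-Plane Condition}\label{s.nec}
Let $u$ be a real radiation-free solution with amplitudes $a$. Applying
$\Delta+V$ to the sum in~\eqref{radfree} gives an $L^2$-function. Elliptic
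estimates therefore show that $\|v\|^2_{H^2(|x|<r)}=o(r)$. This has two
consequences:
\begin{enumerate}
\item[(i)] The integral of $|v|^2+|\nabla v|^2$ over the circle $|x|=r$ tends to
zero along a sequence of radii, which can be taken the same for two solutions.
\item[(ii)] Its integral over the initial segment of length $r$ of any ray is
$o(r)$.
\end{enumerate}
For two real solutions, (i) and the orthogonality of the modes on each arm give
\begin{equation}\label{flux}
 \omega(u,u')\overset{d}{=}\int_{|x|=r}(u\,\pa_ru'-u'\,\pa_ru)
 =4\Im\sum_m\bar a_ma'_m.
\end{equation}
This computation only uses the equation outside a disc. For solutions in the
whole plane the left side is zero, which proves (F).

To prove (H), fix $\theta$ and $\beta=k\cosh b$, with $b>0$. By adding arms with
zero profile, we may assume that $\Theta$ contains $\theta$,
$\theta+\frac\pi2$ and $\theta+\pi$, and that adjacent arms make angles less
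than $\frac\pi2$. In the coordinates of a direction $\vt$ set
\[
 \psi^\vt_\tau=\exp(-iks\cos\tau+iky\sin\tau),\qquad\tau\in\bbC.
\]
These plane waves satisfy
\begin{equation}\label{psi}
 \psi^{\vt+g}_{\tau+g}=\psi^\vt_\tau,\qquad
 \overline{\psi^\vt_\tau}=\psi^\vt_{\bar\tau-\pi}.
\end{equation}
The incoming mode $e^{-i\beta s}\phi(y)$ equals $c^\pm\psi^\vt_{\pm ib}$ for
$\pm y\gg0$.

Choose a base point far out in each of the sectors between the arms. For
$\vt\in\Theta$, let $\gamma^\vt_\pm$ be the rays parallel to this arm that start
at the base points on its two sides, with $+$ the counterclockwise side. Define
\begin{equation}\label{XY}
 X^\vt_\pm(\tau)=\frac12\int_{\gamma^\vt_\pm}(w\,\pa_yu-u\,\pa_yw)\,ds,
 \quad w=\frac1{\psi^\vt_\tau};\qquad Y^\vt_\pm(\tau)=-X^\vt_\pm(-\tau).
\end{equation}
These are Fourier transforms in $s$. They are holomorphic where
$-\pi<\Re\tau<0$ and $\Im\tau>0$. They are also defined as distributions on
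$\bbR\setminus\pi\bbZ$, which on $(-\pi,0)$ are the boundary values of these
holomorphic functions. If $u$ is replaced by $\psi^\vt_{\tau_0}$, the integral
equals $\frac12\cot\frac{\tau-\tau_0}2$ times the value of
$\psi^\vt_{\tau_0}/\psi^\vt_\tau$ at the base point. So residues of $X$ and $Y$
measure the amplitudes of the waves $\psi^\vt_\tau$ and $\psi^\vt_{-\tau}$.

\begin{lemma}\label{l.rel}
Let $\vt$ and $\vt+g$ be adjacent arms. For real $\tau$, outside a discrete set,
\begin{gather}
 X^{\vt+g}_-(\tau)=X^\vt_+(\tau-g),\qquad
 Y^\vt_+(\tau)=Y^{\vt+g}_-(\tau-g),\label{sector}\\
 X^\vt_+=TX^\vt_-+R_+Y^\vt_++H_1,\qquad
 Y^\vt_-=TY^\vt_++R_-X^\vt_-+H_2,\label{arm}\\
 \overline{X^\vt_\pm(\tau)}=-Y^\vt_\pm(\pi-\tau).\label{real}
\end{gather}
Here $T,R_\pm$ are those of $q_\vt$, at $\eta=k\sin\tau$, and $H_1/T$, $H_2/T$
are holomorphic for $\tau\notin\pi\bbZ$.
\end{lemma}
\begin{proof}
Integrating $w$ against a test function of $\tau$ gives a solution of the free
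equation. By stationary phase, it and its gradient are $O(r^{-1/2})$, and they
decay rapidly along the rays in question. Apply Green's formula between
$\gamma^\vt_+$ and $\gamma^{\vt+g}_-$. The integral over the arc $|x|=r$ tends
to zero along a sequence of radii: for $v$ this follows from (i), while the
guided terms have bounded $L^1$-norms on circles. With~\eqref{psi} this
gives~\eqref{sector}.

Next let $f$ be the solution of~\eqref{ode} equal to $Te^{-i\eta y}$ for
$y\ll0$, and so to $e^{-i\eta y}+R_+e^{i\eta y}$ for $y\gg0$. Apply Green's
formula to $u$ and $e^{iks\cos\tau}f(y)$, again integrated against a test
function, between $\gamma^\vt_-$ and $\gamma^\vt_+$. This gives the first
equation in~\eqref{arm}, with $H_1$ an integral over a bounded path joining the
base points. The second follows by exchanging the sides. Finally~\eqref{real}
follows from~\eqref{psi}, as $u$ is real.
\end{proof}

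Say that a distribution \emph{extends over} an interval $I$ if, away from
finitely many points, it is the boundary value of a meromorphic function on
$I+i(0,\infty)$. Such an extension is unique. Let $g_0$ be the smallest angle
between arms, and suppose that all the $X^\vt_+,Y^\vt_-$ extend over
$(-\pi,t)$, where $0\le t<\pi$. By~\eqref{sector}, and their known extensions
over $(-\pi,0)$, all the $X^\vt_-,Y^\vt_+$ extend over
$(-\pi,\min\{t+g_0,\pi\})$. By~\eqref{arm}, so do the $X^\vt_+,Y^\vt_-$. After
finitely many steps all four families extend over $(-\pi,\pi)$. The identities
of Lemma~\ref{l.rel} persist, with~\eqref{real} becoming
$\overline{X(\tau)}=-Y(\pi-\bar\tau)$ for $0<\Re\tau<\pi$.

We now locate the poles on the line $\Im\tau=b$. On $\gamma^\vt_\pm$, the
solution is the sum of the tails of the modes of this arm and a remainder
satisfying (ii). By the Cauchy--Schwarz inequality, the remainder contributes
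$o(1/|t|)$ to~\eqref{XY} at $\tau=t+ib$, as $t\to0^-$. Hence $X^\vt_+$ and
$Y^\vt_-$ have at most simple poles at $ib$, with
\begin{equation}\label{source}
 \res_{ib}X^\vt_+=c^+a(\vt,\beta),\qquad\res_{ib}Y^\vt_-=c^-a(\vt,\beta).
\end{equation}
If there is no such channel we set $c^\pm=1$.

For $0<t\le\frac\pi2$, the point $\eta=k\sin(t+ib)$ has $\Re\eta>0$ and
$\Im\eta\ge0$. The coefficients in~\eqref{arm} are holomorphic there. Induction
on $t$, using~\eqref{sector}, \eqref{arm} and~\eqref{source}, gives the
following statement:
\begin{quote}
If $-\pi<t\le\frac\pi2$, and $a(\cdot,\beta)$ vanishes on the interval
$[\vt-t,\vt+t]$ (empty for $t<0$), then $X^\vt_+$ and $Y^\vt_-$ are regular at
$t+ib$.
\end{quote}

Suppose that $a(\cdot,\beta)$ vanishes on $(\theta,\theta+\pi)$. Consider an arm
$\vt=\theta+t$, with $0<t<\frac\pi2$, and let $\vt+g$ be the next arm. The
interval $[\vt+2g-t,\vt+t]$ lies in $(\theta,\theta+\pi)$. Hence
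$Y^\vt_+(\tau)=Y^{\vt+g}_-(\tau-g)$ is regular at $t+ib$. By~\eqref{arm}, the
residue that starts at $\theta$ is simply multiplied by $T\ne0$ when it crosses
this arm. The same holds for the residue that starts at $\theta+\pi$ and moves
clockwise.

On the arm $\theta+\frac\pi2$, at $\tau=\frac\pi2+ib$, we therefore have at most
simple poles, with
\[
 \res X_-=C_1a(\theta,\beta),\qquad\res Y_+=C_2a(\theta+\pi,\beta).
\]
The constants $C_1,C_2$ are non-zero and do not depend on $u$. This point is
fixed by $\tau\mapsto\pi-\bar\tau$, so $\res X_+=\overline{\res Y_+}$. Here
$\eta=\beta$ is real, and~\eqref{arm} gives
\[
 \overline{C_2a(\theta+\pi,\beta)}
 =T(\beta)C_1a(\theta,\beta)+R_+(\beta)C_2a(\theta+\pi,\beta).
\]
As $|R_+(\beta)|<1$, this is~\eqref{H}. The necessity of (F) and (H) is proved.

\section{Exact Solutions Outside a Disc}\label{s.ext}
We now assume (H), and design arms for which each $a\in E$ is the amplitude of
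an explicit solution outside a disc. The idea is to treat the tails of the modes
as signals that travel from arm to arm, and to use
Proposition~\ref{p.cplx} to split, add and absorb them.

\subsection{The wiring diagram}
For each $\beta=k\cosh b$ among the $\beta_m$, take a copy of the cylinder
$(\bbR/2\pi\bbZ)\times[0,\frac\pi2]$, with coordinates $(\vt,t)$. A
\emph{$\pm$wire} is a segment of a line $\vt\mp t=\text{const}$, oriented by
increasing $t$. By~\eqref{psi}, the function $\psi^\vt_{\pm(t+ib)}$ is the same
at all points of a $\pm$wire. We call it the \emph{wave} of the wire. Along the
ray with direction $\vt$ its modulus is $\exp(-k|x|\sin t\sinh b)$.

Fix $\theta_0$ so that neither $\theta_0$ nor $\theta_0+\pi$ is a channel
direction. Let $\cP$ be the set of pairs $(\theta,\beta)$, with $\beta$ among
the $\beta_m$, such that $\theta=\theta_0$, or $(\theta,\beta)$ is a channel, or
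$(\theta+\pi,\beta)$ is a channel. For each such pair fix $\lambda,\rho$ as in
(H). Draw two \emph{main wires}, from $(\theta,0)$ and $(\theta+\pi,0)$ to the
\emph{meeting point} $(\theta+\frac\pi2,\frac\pi2)$. Two main wires start at each
channel, and we call them its \emph{fronts}.

For $(\theta,\beta)\in\cP$ let
$J=\{m:\beta_m=\beta,\ \theta<\theta_m<\theta+\pi\}$. For $m\in J$ use the
coordinates
\[
 \xi=t+(\vt-\theta_m),\qquad\zeta=t-(\vt-\theta_m).
\]
The fronts of channel $m$ lie on $\zeta=0$ and $\xi=0$. The meeting point is
$(\xi_*,\zeta_*)$, with $\xi_*,\zeta_*>0$ and $\xi_*+\zeta_*=\pi$. Given
$\xi_1,\zeta_1>0$ with $\xi_1+\zeta_1<\pi$, the \emph{loop} with \emph{apex}
$(\xi_1,\zeta_1)$ consists of the two wires that run to it from the \emph{taps}
$(\xi_1,0)$ and $(0,\zeta_1)$.

For every $m\in J$ we draw two loops, with apexes close to the meeting point.
The first has $\zeta_1>\zeta_*$, and its $-$wire crosses the main $+$wire at
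$(\xi_1,\zeta_*)$. The second has $\xi_1>\xi_*$, and its $+$wire crosses the
main $-$wire at $(\xi_*,\zeta_1)$. We call these two crossings \emph{inlets}.

If the apexes are close enough to their meeting points, then every tap has a
smaller value of $t$ than every inlet. The apexes vary in open sets, so we can
also arrange that no two wires lie on the same line. All the taps, inlets and
apexes are then distinct.

\subsection{The choice of the arms}
Let $\Theta$ consist of the directions of the given profiles, and the
$\vt$-coordinates of all inlets and all end points of wires. A \emph{vertex} is
a point $(\vt,t)$ of a wire with $\vt\in\Theta$. We associate to it
$\eta=k\sin(t+ib)$. Different vertices on the same arm have different $\eta$,
and these lie in the open first quadrant if $0<t<\frac\pi2$. The profiles are
chosen in three steps, each changing them by less than $\epsilon/3$.

\medskip\noindent\emph{Step 1.} Use Proposition~\ref{p.real} to give each
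direction in $\Theta$ a non-zero profile near $q^0_\vt$, retaining the channels.
We require that $R_+(\beta)=\rho$ on the arm $\theta+\frac\pi2$, for every
$(\theta,\beta)\in\cP$. We write $T_*$ for $T(\beta)$ on that arm.

\medskip\noindent\emph{Step 2.} Let $\Pi_m^\pm$ be the product of the $T(\eta)$
over the vertices with $0<t<\frac\pi2$ on the $\pm$front of channel $m$. We add
further arms so that
\begin{equation}\label{trim}
 c_m^+\Pi_m^+=(\lambda T_*)^{-1},\qquad c_m^-\Pi_m^-=1,
\end{equation}
where $\lambda$ and $T_*$ belong to the pair $(\theta_m,\beta_m)$.

For the weak slab $(\gamma/L)1_{[0,L]}$, with $\sigma^2=\eta^2+\gamma/L$, we have
\[
 \frac1T=e^{i\eta L}\left[\cos\sigma L-\frac i2
 \Big(\frac\sigma\eta+\frac\eta\sigma\Big)\sin\sigma L\right].
\]
If $\Im\eta>0$, then $T\to e^{i\gamma/2\eta}$ as $L\to\infty$, locally uniformly
in $\gamma\in\bbR$. In the limit, such a slab in the direction $\vt$ adds
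$\gamma g_m^\pm(\vt)$ to $\log\Pi^\pm_m$, where
\[
 g^\pm_m(\vt)=\frac{i}{2k\sin(\pm(\vt-\theta_m)+ib_m)}
 \quad\text{for }0<\pm(\vt-\theta_m)<\tfrac\pi2,
\]
and $g_m^\pm=0$ elsewhere. Here $\beta_m=k\cosh b_m$.

The real and imaginary parts of these $2N$ functions are linearly independent.
Indeed, on any small arc, those $g_m^\pm$ and $\overline{g^\pm_m}$ that do not
vanish have analytic continuations with different poles. Two fronts can share a
pole only if they have the same $b_m$ and the same $\theta_m$ modulo $\pi$, and
such fronts lie over disjoint arcs.

We can therefore choose $4N$ new directions at which the vectors $(g_m^\pm)$
form a real basis of $\bbC^{2N}$. Place a slab in each. As $L\to\infty$, the map
from the $4N$ parameters $\gamma$ to the changes in $(\log\Pi^\pm_m)$ converges,
locally uniformly, to a linear isomorphism. By Brouwer's theorem we
achieve~\eqref{trim} for large $L$. We add to $\Theta$ the directions of the
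slabs with $\gamma\ne0$.

\medskip\noindent\emph{Step 3.} By Proposition~\ref{p.cplx} we can now assign
$R_\pm$ freely at all vertices with $0<t<\frac\pi2$, without changing the $T$'s,
the channels, the $c^\pm_m$, or the data at the meeting points.

To choose these values, give each wire an amplitude, depending real linearly on
$a\in E$, that changes only at vertices. The fronts start with $c^\pm_ma_m$, and
the other main wires with $0$. At a vertex with $0<t<\frac\pi2$, a $+$wire
arrives with amplitude $X_-$ and leaves with $X_+$, while a $-$wire arrives with
$Y_+$ and leaves with $Y_-$. An absent wire has amplitude $0$. We
impose~\eqref{scat}, with the following choices.
\begin{enumerate}
\item At a tap on a $\pm$front, $R_\mp=1$ and $R_\pm=0$. The new wire starts with
the amplitude arriving on the front.
\item At an inlet on a main $\pm$wire, $R_\mp=0$, and $R_\pm$ is left free for
the moment.
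\item At an apex, $R_+=-TX_-/Y_+$ and $R_-=-TY_+/X_-$, so that $X_+=Y_-=0$.
\item At every other vertex, $R_\pm=0$.
\end{enumerate}
Because the taps precede the inlets, each wire of a loop attached to channel $m$
carries $a_m$ times a non-zero constant. The ratios in rule 3 are the ratios of
these constants, and do not depend on $a$ or on the free coefficients.

By~\eqref{trim}, the two main wires of $(\theta,\beta)$ reach the meeting point
with amplitudes
\[
 X=\frac{a(\theta,\beta)}{\lambda T_*}+\sum_{m\in J}\mu'_ma_m,\qquad
 Y=a(\theta+\pi,\beta)+\sum_{m\in J}\nu'_ma_m.
\]
Each of the numbers $\mu'_m,\nu'_m$ is a fixed non-zero multiple of its own free
coefficient, and so can be chosen at will. Condition (H) says that the real
linear function
\[
 \lambda^{-1}a(\theta,\beta)+\rho\,a(\theta+\pi,\beta)
 -\overline{a(\theta+\pi,\beta)}
\]
on $E$ vanishes whenever $a_m=0$ for all $m\in J$. It therefore equals
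$\sum_{m\in J}(\mu_ma_m+\nu_m\bar a_m)$ for some $\mu_m,\nu_m\in\bbC$. Taking
$\nu'_m=\bar\nu_m$ and $T_*\mu'_m=-\mu_m-\rho\nu'_m$, we obtain
\begin{equation}\label{meet}
 \bar Y=T_*X+\rho Y\quad\text{for all }a\in E.
\end{equation}

\subsection{The solutions}
Outside a large disc, the arms are disjoint half strips separated by sectors in
which $V=k^2$. In a sector, let $u_a$ be twice the real part of the sum of
amplitude times wave, over all wires that pass above it. This extends across
each arm as a solution of~\eqref{helm}, with one term for each vertex on the
arm. There are three cases.

At $t=0$ the term is $2\Re(a_me^{-i\beta_ms})\phi_m(y)$, or zero if there is no
channel. For $0<t<\frac\pi2$ it is $2\Re(e^{-iks\cos(t+ib)}f(y))$, where $f$ is
the solution of~\eqref{ode} with coefficients $X_\pm,Y_\pm$. This solution
exists by~\eqref{scat}.

At a meeting point the term is $e^{-ks\sinh b}f(y)$, where $f$ is the real
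solution of~\eqref{ode}, with $\eta=\beta$, that equals $2\Re(Ye^{-i\beta y})$
for $y\gg0$. For $y\ll0$ we have $f=2\Re(X'e^{i\beta y})$ for some $X'$,
and~\eqref{scat} gives $\bar Y=T_*X'+\rho Y$. By~\eqref{meet}, $X'=X$, as
required.

A wave decays exponentially in all directions where $t>0$. Thus $u_a$ has the
form~\eqref{radfree} outside a disc, with amplitudes $a$ and an exponentially
decaying remainder.

We need one more property. Let $S_0$ be a sector adjacent to the arm
$\theta_0+\frac\pi2$. In $S_0$, each $u_a$ is a combination of the waves of the
wires above $S_0$ and their conjugates. These plane waves are distinct,
by~\eqref{psi}. They all decay in $S_0$, so no two of them have product $1$.

For each $m$ with $\theta_m\in(\theta_0,\theta_0+\pi)$, one wire from each of the
two loops drawn for $m$ and $(\theta_0,\beta_m)$ passes above $S_0$. Let
$a,a'\in E$, not both zero. By (H$_0$) there is such an $m$ for which
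$a_m+ia'_m$ and $\bar a_m+i\bar a'_m$ are not both zero. Hence
\begin{equation}\label{two}
 u_a+iu_{a'}\text{ contains at least two different plane waves in }S_0.
\end{equation}

\section{The Interaction Zone}\label{s.core}
It remains to find a single interaction zone across which all the $u_a$ extend.
For one real solution, a familiar device is to extend the function first and
then set $V=-\Delta u/u$; see~\cite{SS}. For several solutions this is no longer
available. By a \emph{piece} we mean a sector, or a layer of an arm in which the
profile is constant, outside a large disc.

\begin{theorem}\label{core}
Let $V$ be a network, and let $u_1,\dots,u_n$ be real solutions of~\eqref{helm}
outside a disc. Assume the following.
\begin{enumerate}
\item[(a)] In each piece, the $u_j$ are exponential polynomials.
\item[(b)] $\omega(u_j,u_l)=0$ for all $j,l$.
\item[(c)] In some sector $S_0$ we have $u_j=\sum_{p\in Z}C_{jp}e^{ip\cdot x}$,
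where $Z\subset\{p\in\bbC^2:p\cdot p=k^2\}$ is finite and
$Z\cap(-Z)=\emptyset$. Every non-trivial complex combination of the $u_j$ has at
least two non-zero coefficients.
\end{enumerate}
Then there is a network that agrees with $V$ outside a larger disc, and has
solutions in the whole plane that agree with the $u_j$ outside that disc.
\end{theorem}

This completes the proof of Theorem~\ref{main}. Take $u_j=u_a$, with $a$ running
over a basis of $E$. Then (a) is clear, (b) follows from (F) and~\eqref{flux},
and (c) is~\eqref{two}.

We prove Theorem~\ref{core} by first solving the problem approximately, and then
removing the error in a sequence of thin annuli. The second step combines a
quadratically convergent iteration~\cite{Mos} with the compactly supported
solvability of an underdetermined linearization. This combination is familiar
from~\cite{Gro}; see also the gluing construction in~\cite{Cor}. The linear
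estimate that we need is proved in Appendix~\ref{a.est}. We write
$u=(u_1,\dots,u_n)^t$.

\begin{proposition}\label{p.est}
Assume (a) and (c). There are arbitrarily large radii $r_0<r_1$, and constants
$C,\nu$, with the following property. Let
$\cA=\{r<|x|<r+\delta\}\subset\{r_0<|x|<r_1\}$, and let $\cA'$ be its closed
middle third. For all real solutions $w_1,\dots,w_n$ of~\eqref{helm} in $\cA$,
\[
 \min_{A^t=-A}\ \sup_{\cA'}|w-Au|\le
 C\delta^{-\nu}\Big\|\sum_ju_jw_j\Big\|_{L^1(\cA)}.
\]
\end{proposition}

\subsection{An approximate solution}
Fix such radii, so large that the $u_j$ are defined for $|x|\ge r_0-1$. Redefine
$V$ to be $k^2$ for $|x|<r_0-1$. Let $D=\{|x|<r_1+1\}$ and
$\Omega=D\cap\{|x|>r_0\}$. All functions in this section are real.

On $\pa D$ we impose the Robin condition $\pa_rf=\sigma f$. We choose $\sigma$
so that $\Delta+V$ is invertible on $D$, and so that no non-trivial combination
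of the $u_j$ satisfies the boundary condition. Only countably many $\sigma$ are
excluded. Indeed, in either case, offending functions for different $\sigma$
have non-zero and mutually orthogonal boundary values, by Green's formula or by
(b).

If $\Delta+W$ is invertible on $D$, we denote its inverse by $G=G(W)$. Its
compression to $L^2(\Omega)$ is a symmetric operator, denoted $\cG(W)$. Let
$\chi_1$ be a radial cut-off, equal to $0$ near $\{|x|\le r_1\}$ and to $1$ near
$\pa D$. Put $s_j=[\Delta,\chi_1]u_j$. If $W=V$ for $|x|>r_1$, then
\begin{equation}\label{Uv}
 U_j=\chi_1u_j-Gs_j
\end{equation}
solves $(\Delta+W)U_j=0$ in $D$, and $v_j=U_j-u_j$ satisfies the Robin
condition. Our goal is to choose $W$ so that $v_j=0$ for $|x|>r_1$. On $\pa D$
the forms $\omega(U_j,U_l)$, $\omega(u_j,u_l)$ and $\omega(v_j,v_l)$ all vanish.
Therefore
\begin{equation}\label{sym}
 \omega(v_j,u_l)=\omega(v_l,u_j).
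\end{equation}

Call $W$ \emph{admissible} if it is bounded, $\inf W>0$, $W=V$ for $|x|>r_0-1$,
and $\Delta+W$ is invertible. Let $\cR$ be the closure in $L^2(\Omega)$ of the
solutions of~\eqref{helm} in $D\cap\{|x|>r_0-1\}$ that satisfy the Robin
condition.

For admissible $W$ and any disc $B\subset\{|x|<r_0-1\}$, the functions $Gf$,
with $f\in L^2(B)$, are dense in $\cR$. This is the usual Runge
argument~\cite{Lax}. If $s\in L^2(\Omega)$ is orthogonal to them, then $Gs$
vanishes on $B$, and hence for $|x|<r_0$. Let $g$ be a solution as above, and
let $\chi$ equal $1$ on $\Omega$ and $0$ near $\{|x|\le r_0-1\}$. Then
$\langle s,g\rangle=\langle Gs,[\Delta,\chi]g\rangle=0$.

The next proposition, proved in Appendix~\ref{a.res}, shows that a small
resonator can produce any rank one change in $\cG$.

\begin{proposition}\label{p.res}
Let $W$ be admissible, and equal to $k^2$ on a disc $B\subset\{|x|<r_0-1\}$.
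Given $g\in\cR$, $t\in\bbR$ and $\epsilon>0$, there is an admissible $W'$, equal
to $W$ outside $B$, with $\|\cG(W')-\cG(W)-t\,g\otimes g\|<\epsilon$.
\end{proposition}

Start with $W=V$. The errors $v_j$ belong to $\cR$. Green's formula gives
$\langle v_j,s_l\rangle=\omega(v_j,u_l)$, which is symmetric by~\eqref{sym}.

The projections of the $s_j$ to $\cR$ are linearly independent. For if
$\sum c_js_j\perp\cR$, then $\sum c_jU_j$ vanishes on a disc, and so
identically. Then $\sum c_ju_j$ satisfies the Robin condition, and $c=0$.

We can thus choose $t_j\in\cR$ with $\langle t_j,s_l\rangle=\delta_{jl}$. The
operator
\[
 K=\sum_j(v_j\otimes t_j+t_j\otimes v_j)
   -\sum_{j,l}\langle v_j,s_l\rangle\,t_j\otimes t_l
\]
is symmetric, has finite rank and range in $\cR$, and satisfies $Ks_j=v_j$.
By~\eqref{Uv}, replacing $\cG(V)$ with $\cG(V)+K$ makes the errors vanish on
$\Omega$. Diagonalize $K$, and apply Proposition~\ref{p.res} successively in
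disjoint discs. We obtain admissible coefficients $V_0$ for which
\begin{equation}\label{approx}
 \|\cG(V_0)\|\le\Lambda\quad\text{and}\quad
 \max_j\|v_j\|_{L^2(\Omega)}\text{ is as small as we please},
\end{equation}
where $\Lambda=\|\cG(V)+K\|+1$ is fixed.

\subsection{Removing the error}
Let $\varrho_i=r_1-2^{-i}(r_1-r_0)$, and set
\[
 \cA_i=\{\varrho_i<|x|<\varrho_{i+1}\},\qquad
 \Omega_i=D\cap\{|x|>\varrho_i\}.
\]
We construct $V_{i+1}=V_i+Q_i$, with $Q_i$ supported in $\cA_i$. Thus $V_i=V$ on
$\Omega_i$. As long as $\|V_i-V_0\|_\infty\le1/(2\Lambda)$, the inverse $G_i$
exists and $\|\cG(V_i)\|\le2\Lambda$. Let $v^i_j$ be the corresponding errors,
and $\epsilon_i=\max_j\|v^i_j\|_{L^2(\Omega_i)}$. The constants $C>1$ below do
not depend on $i$, or on the choice of $V_0$ in~\eqref{approx}.

Let $\chi$ be a radial cut-off that rises from $0$ to $1$ in the middle third of
$\cA_i$, and put $e_j=[\Delta,\chi]v^i_j$. Then $G_ie_j=\chi v^i_j$, and
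interior estimates give $\|e_j\|_{L^1}\le C^{i+1}\epsilon_i$. The matrix
$\langle e_j,u_l\rangle=-\omega(v^i_j,u_l)$ is symmetric by~\eqref{sym}. So the
functional $w\mapsto\sum_j\langle e_j,w_j\rangle$ annihilates $Au$ for every
antisymmetric $A$.

By Proposition~\ref{p.est}, on $n$-tuples of solutions in $\cA_i$ this
functional is bounded by $C^{i+1}\epsilon_i\|\sum u_jw_j\|_{L^1(\cA_i)}$. The
Hahn--Banach theorem provides a real $Q_i\in L^\infty(\cA_i)$ with
\[
 \|Q_i\|_\infty\le C^{i+1}\epsilon_i,\qquad
 \sum_j\langle Q_iu_j-e_j,w_j\rangle=0
\]
for all bounded solutions $w_j$ in $\cA_i$. Take one $w_j$ to be $G_if$, with
$f\in L^2(\Omega_{i+1})$, and the others zero. This shows that
$G_i(Q_iu_j)=v^i_j$ on $\Omega_{i+1}$.

The new solutions are $U^{i+1}_j=U^i_j-G_{i+1}Q_iU^i_j$. On $\Omega_{i+1}$ the
resolvent identity therefore gives
\[
 v^{i+1}_j=G_{i+1}Q_iG_iQ_iu_j-G_{i+1}Q_iv^i_j.
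\]
Hence $\epsilon_{i+1}\le C^{i+1}\epsilon_i^2$, and by induction
$C^{i+2}\epsilon_i\le(C^2\epsilon_0)^{2^i}$. If $\epsilon_0$ is small, then
$\sum\|Q_i\|_\infty$ is less than both $1/(2\Lambda)$ and $\frac12\inf V$, so
the construction never stops. The $V_i$ converge uniformly to a coefficient with
positive infimum, which equals $V$ for $|x|>r_1$. The $U^i_j$ converge to
solutions that equal $u_j$ for $|x|>r_1$. Extending them by $u_j$ outside $D$
proves Theorem~\ref{core}.\qed

\section{Proofs of the Corollaries}\label{s.cor}
\begin{proof}[Proof of Corollary~\ref{cor1}]
We must test the space
$E=\{za^{\In}+\overline{za^{\out}}:z\in\bbC\}$, which is non-zero and satisfies
(F). If $a^{\out}_m\ne0$ for some $m>1$, then $|a_1^{\out}|<1$. In that case the
map $z\mapsto a_1$ is an orientation preserving automorphism of $\bbC$, while
$z\mapsto a_m$ is orientation reversing.

For $N=2$, (H$_0$) forces the stated conditions, and these imply (H). For $N=3$,
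all three coordinates are non-zero when $z\ne0$. So (H) only concerns open half
planes that contain no channel. If there are none, it holds. If there is one,
then (H) requires that its boundary contain two channels, whose amplitudes are
related by an orientation reversing map. This happens exactly when one of the
two is the first channel.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
(1) Suppose that every input is lossless, and let $N_\beta$ be the number of
channels with propagation constant $\beta$. The projection of $E_V$ to these
coordinates has real dimension at least $N_\beta$. Consider a half plane whose
boundary contains no channel direction, and which contains $n$ of these
channels. By (H$_0$), the projection injects into $\bbC^n$, so $2n\ge N_\beta$.
The same is true of the complementary half plane. Hence $2n=N_\beta$ for all
such half planes, and rotating the boundary shows that these channels occur in
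opposite pairs. Conversely, the space defined by
$a(\theta+\pi,\beta)=\overline{a(\theta,\beta)}$ satisfies (F) and (H).

(2) Take $E=\{(\bar a_3,\bar a_4)^t=U(a_1,a_2)^t\}$, which satisfies (F). If
$a_2=0$, then $\bar a_3=U_{11}a_1$. If $a_4=0$, then
$\bar a_3=(\det U/U_{22})a_1$, and $|U_{22}|=|U_{11}|\ne0$. This verifies (H) at
$\theta_1$ and $\theta_3$. The directions $\theta_2,\theta_4$ are treated in the
same way, and at other directions~\eqref{H} is trivial.

(3) By (F), the space of lossless inputs has complex dimension
$\dim_\bbR E_V$. This is at most $2\mu$, by the argument in (1). For the
converse, let $J$ be any set of $\mu$ channels. Since $N\ge2\mu$, we can pair
them with $\mu$ others and impose $a_{m'}=\bar a_m$, with the remaining
coordinates zero. This gives a subspace of dimension $2\mu$ that satisfies (F)
and projects injectively to $\bbC^J$. The subspaces of dimension $2\mu$
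satisfying (F) form a connected real analytic manifold. A generic one therefore
projects injectively for every $J$. It satisfies (H$_0$), and hence (H).
\end{proof}

\section{Some Concluding Remarks}
Theorem~\ref{main} concerns one frequency, and gives no bound on the size of the
device. The auxiliary arms have arbitrarily small contrast, but may be very wide.
They can support modes of their own. These are not excited by the lossless
transitions, and we make no claim about waves that enter through them. In the
interaction zone our coefficient is bounded and positive, but it may be large,
and it is only known to be measurable.

It would be interesting to know whether two fixed materials suffice, and how few
auxiliary arms are needed. We have not considered three dimensional networks, or
the full Maxwell system.

\appendix
\section{Proofs of Propositions~\ref{p.real} and~\ref{p.cplx}}\label{a.arm}
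Fix distinct non-zero points $\eta_l$ in the closed first quadrant. The
\emph{data} of a profile are the matrices $M(\eta_l)$, together with
$M'(\eta_l)$ at the imaginary points. Let $z=\eta^2$, and pass to the transfer
matrices of $(f,f')$ across a fixed interval $I$. The data then lie in a product
of groups: $SL_2(\bbC)$ for non-real $z$, $SL_2(\bbR)$ for $z>0$, and the
$1$-jets of curves in $SL_2(\bbR)$ for $z<0$.

\begin{lemma}\label{l.sub}
Let $q\ne0$ be a profile supported in the interior of $I$. Every point of this
product near the data of $q$ is attained by a profile supported in $I$ and
uniformly close to $q$.
\end{lemma}
\begin{proof}
By the implicit function theorem, it suffices to show that the linearization is
onto. The first variation of a transfer matrix is obtained by integrating
$\delta q$ against products of two solutions. If it is not onto, there is a
non-trivial relation
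\[
 \sum_z(P_z+\pa_z\tilde P_z)=0\quad\text{on }I.
\]
Here $z$ runs over the $\eta_l^2$ and their conjugates. The functions $P_z$ and
$\tilde P_z$ are quadratic forms, with constant coefficients, in a basis of
solutions of~\eqref{ode}, and $\tilde P_z$ occurs only for $z<0$.

On an interval where $q=c$, such a form satisfies $P'''+4(z+c)P'=0$. The
$y$-derivatives of the terms in the sum are thus generalized eigenfunctions of
$\pa_y^2$ with different eigenvalues, so each is zero. Applying
$\pa_y^2+4(z+c)$ gives $\tilde P_z'=0$ throughout $I$.

A form $P=\sum c_{ij}f_if_j$ with $P'=0$ on $I$ is trivial. Indeed, the
continuous function $Q=\sum c_{ij}f_i'f_j'$ satisfies $0=P''=2Q-2(z+q)P$. At a
jump of $q$ this forces $P=Q=0$, and with $P'=0$ we get $c_{ij}=0$. Hence the
$\tilde P_z$ are trivial, and then so are the $P_z$. This is a contradiction.
\end{proof}

We use two elementary facts. For a small profile $p$ on $[0,1]$,
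\begin{equation}\label{born}
 M=I+\frac i{2\eta}\int p(y)
 \begin{pmatrix}1&e^{-2i\eta y}\\-e^{2i\eta y}&-1\end{pmatrix}dy+O(\|p\|^2).
\end{equation}
Translating a profile by $L$ multiplies $M_{12}$ by $e^{-2i\eta L}$ and $M_{21}$
by $e^{2i\eta L}$.

\begin{proof}[Proof of Proposition~\ref{p.real}]
After a small perturbation if $q=0$, we may assume that $q\ne0$. We may also
assume that $\epsilon$ is less than $\inf(k^2+q)$, and less than $\kappa^2$ for
each mode to be retained.

Attach a small profile $p$, on a unit interval, to the right of a profile with
$R_+(\eta_l)=r_l$. By~\eqref{born}, to first order this changes $r_l$ by
\[
 \frac i{2\eta_l}\int p(y)(e^{-i\eta_ly}+r_le^{i\eta_ly})^2dy.
\]
This real linear map is onto $\bbC^n$. For in a relation among these squares and
their conjugates, the coefficient of $e^{-2i\eta_ly}$ is
$\mu_l+\bar\mu_l\bar r_l^2$, which vanishes only if $\mu_l=0$, as $|r_l|<1$.

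The position of the interval enters only through the phases $e^{2i\eta_lL}$. By
compactness, $r$ can be moved to any point within a fixed distance, using
$|p|<\epsilon/2$ on any unit interval, uniformly for $r$ in a compact subset of
the polydisc. Finitely many steps reach the prescribed values. For every large
$L$ we thus obtain $p_L$, supported in $[L,\infty)$ with $|p_L|<\epsilon/2$,
such that $q+p_L$ has the required reflection coefficients.

It remains to restore the modes. Since $|p_L|<\kappa^2$, the solution of
$f''+p_Lf=\kappa^2f$ that decays at $+\infty$ has $f'/f<0$. For $y<L$ it is
therefore a multiple of $e^{-\kappa y}+\delta_Le^{\kappa y}$, with
$|\delta_L|<e^{-2\kappa L}$. So $q'+p_L$ has a mode with decay rate $\kappa$ if
the transfer matrix of $q'$ satisfies
$M_{22}(i\kappa)=\delta_LM_{12}(i\kappa)$. For $q$ we have $M_{22}(i\kappa)=0$.
For large $L$, Lemma~\ref{l.sub} provides $q'$ near $q$ that satisfies these
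conditions and has the same $M(\eta_l)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.cplx}]
By~\eqref{fact}, the desired data have the form $U_lM(\eta_l)U'_l$, with $U_l$
upper and $U'_l$ lower unipotent. At the real and imaginary points we take
$U_l=U'_l=I$, regarded as constant jets in the imaginary case. Let $d_l$ be the
off-diagonal entry of $U_l$.

We seek a profile $p$ on $[0,1]$ with $M_{12}(\eta_l)=d_le^{2i\eta_lL}$ at the
interior points, and $M_{12}=M'_{12}=0$ at the imaginary points. The functions
$e^{-2i\eta_ly}$ for the interior points, their conjugates, and the functions
$e^{2\kappa y}$, $ye^{2\kappa y}$ for the points $i\kappa$, are linearly
independent. By~\eqref{born} and the implicit function theorem, there is such a
$p$ for large $L$, and it is exponentially small in $L$.

After translation by $L$, its data converge to $(U_l)$ as $L\to\infty$. In the
same way we find a small profile near $-L$ whose data converge to $(U'_l)$. The
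data that the middle profile must have, in order to make the product exactly
right, then converge to those of $q$. Lemma~\ref{l.sub} completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{p.est}}\label{a.est}
Let $w=(w_1,\dots,w_n)^t$ be a vector of solutions, and let $F=\sum u_jw_j$.
Across the boundary of a piece, tangential derivatives of $w$ are again
solutions, and higher normal derivatives are determined by the equation. Hence
$w$ is smooth up to the boundary of each piece, and satisfies the usual interior
estimates. All $C^l$-norms below are taken piece by piece.

\subsection{A system of finite type}
Let $\pa,\bar\pa$ be the complex derivatives. In a piece, $4\pa\bar\pa=-V$ on
solutions, and $V$ is a non-zero constant. By (a), the derivatives of the $u_j$
span a finite dimensional space $\cU$. Choose $M>\dim\cU$ for all the pieces.

On $\cU$ the operator $\bar\pa$ is invertible, so every derivative acts as a
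polynomial in $\bar\pa$ of degree less than $M$. An element of $\cU$ whose first
$M$ derivatives $\bar\pa^l$, $0\le l<M$, vanish at a point is therefore zero.
The $u_j$ are independent in each piece, by (c) and unique continuation. Thus
the matrix $(\bar\pa^lu_j)_{l<M}$ has rank $n$ at every point of the closed
piece.

For $l<M$, Leibniz's rule and the equation give
\[
 \bar\pa^l\pa^MF=\sum_j(\bar\pa^lu_j)\,\pa^Mw_j
 +(\text{terms with derivatives of $w$ of order}<M).
\]
We can solve for $\pa^Mw$, and in the same way for $\bar\pa^Mw$. Let $Jw$ be the
collection of derivatives of $w$ of order less than $M$. We conclude that
\begin{equation}\label{ft}
 \nabla(Jw)=B_1(x)\,Jw+B_2(x)\,(\nabla^iF)_{i\le2M},
\end{equation}
with coefficients that are real analytic on the closed piece. At an interface
the two one-sided values of $Jw$ determine each other, since both are equivalent
to the continuous quantities $\pa_s^iw$ and $\pa_s^i\pa_yw$.

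\subsection{The null-space}
\begin{lemma}\label{l.null}
If $w$ is a vector of formal power series solutions at a point of $S_0$, and
$F=0$, then $w=Au$ for a constant antisymmetric matrix $A$.
\end{lemma}
\begin{proof}
Put $W_p=\sum_jC_{jp}w_j$, so that $\sum_{p\in Z}e^{ip\cdot x}W_p=0$.
Apply~\eqref{ft} with the functions $e^{ip\cdot x}$ in place of the $u_j$. It
shows that the tuples of formal solutions $(W_p)$ satisfying this relation form
a finite dimensional space. The corresponding space of tuples
$(e^{ip\cdot x}W_p)$ is closed under differentiation, so it consists of
exponential polynomials.

Since $C$ has rank $n$, it follows that $w_j=\sum_{p'}D_{jp'}(x)e^{ip'\cdot x}$,
with polynomial $D_{jp'}$. Each summand is a solution, and $p'\cdot p'=k^2$. Set
$X_{pp'}=\sum_jC_{jp}D_{jp'}$, with $C_{jp}=0$ for $p\notin Z$. A line meets the
conic $p\cdot p=k^2$ in at most two points, so a non-zero sum $p+p'$ determines
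the pair $\{p,p'\}$. Therefore
\[
 X_{pp'}+X_{p'p}=0\quad\text{whenever }p+p'\ne0.
\]

If $p'\notin Z$, this gives $X_{pp'}=0$ for all $p\ne-p'$. For each fixed $x_0$,
the combination $\sum_jD_{jp'}(x_0)u_j$ then contains at most one plane wave,
and (c) gives $D_{jp'}=0$. So only exponents in $Z$ occur, and the matrix $X$ is
antisymmetric.

For $p\ne p'$ in $Z$, both $X_{pp'}e^{ip'\cdot x}$ and $X_{pp'}e^{ip\cdot x}$ are
solutions. The top degree part of $X_{pp'}$ is thus annihilated by
$p\cdot\nabla$ and $p'\cdot\nabla$. As $p'\ne\pm p$, it is constant.

Finally, let $CB=I$. From $X=C^tD=-D^tC$ we get $D=AC$, with $A=-B^tD^t$. Then
$X=C^tAC$, so $A=B^tXB$ is constant and antisymmetric, and $w=Au$.
\end{proof}

The Taylor coefficients of $F$ at $x\in S_0$ are linear forms in finitely many
of the free Taylor coefficients of $w$. Any such form that vanishes on their
common null-space is a finite linear combination of them. By
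Lemma~\ref{l.null}, there is therefore an $l$ such that
\begin{equation}\label{point}
 \min_{A^t=-A}|J(w-Au)(x)|\le l\sum_{i\le l}|\nabla^iF(x)|
\end{equation}
for all formal solutions at $x$. For fixed $l$, the set of $x$ where this holds
is closed in $S_0$, since $Ju(x)$ has constant rank $n$. By Baire's theorem,
\eqref{point} holds with a single $l\ge2M$ on some disc in $S_0$, which can be
taken as far out as we like. For real $w$ we can take $A$ real.

\subsection{The estimate}
Choose $r_0<r_1$ so that this disc contains a radial segment that crosses the
annulus $\{r_0\le|x|\le r_1\}$. We may assume that the circles in this annulus
are transverse to the interfaces. For a closed concentric sub-annulus $S$ write
$[w]_S=\min_{A^t=-A}\sup_S|w-Au|$. Subtracting $Au$ from $w$ does not change
$F$. Use~\eqref{point} at a point of the segment, and integrate~\eqref{ft} along
the segment and around the circles. This gives
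\[
 [w]_S\le C\|F\|_{C^l(S)},
\]
with $C$ independent of $S$.

Suppose that the closed $d$-neighborhood $S'$ of $S$ lies in $\cA$. Interior
estimates bound the $C^{l+1}$-norm of $F$, on the $d/2$-neighborhood of $S$, by
$Cd^{-l-1}[w]_{S'}$. For $h$ less than a small multiple of $d$, interpolation on
half discs of radius $h$ within the pieces then gives
\[
 \|F\|_{C^l(S)}\le Chd^{-l-1}[w]_{S'}+Ch^{-l-2}\|F\|_{L^1(\cA)}.
\]
Put $\nu=(l+1)(l+2)$, and take $h$ to be a small enough multiple of $d^{l+1}$.
We obtain
\[
 [w]_S\le2^{-\nu-1}[w]_{S'}+Cd^{-\nu}\|F\|_{L^1(\cA)}.
\]
Start with $S=\cA'$, and iterate with $d=2^{-i}\delta/8$, for $i=0,1,\dots$. The
annuli remain in a compact subset of $\cA$, on which $w$ is bounded. Summing the
geometric series proves the proposition.\qed

\section{Proof of Proposition~\ref{p.res}}\label{a.res}
We first obtain the rank one term from a multipole interaction at the center of
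$B$, coupled to a weak perturbation. We then replace this interaction by a small
well, as is done for point interactions in~\cite{AGHH}. Let $(r,\alpha)$ be
polar coordinates in $B$, let $G=G(W)$, and let $J_n,Y_n$ be the Bessel
functions.

\subsection{A multipole resonator}
By density, we may assume that $t\ne0$ and $g=Gf$. Here $f$ is smooth, is
supported in an annulus $d_1<r<d_2$ in $B$, and is a trigonometric polynomial in
$\alpha$. Changing $t$ slightly, we also assume that
$\gamma=-1/t-\langle f,Gf\rangle\ne0$.

Choose $d_2<d_3<d_4$, and a radial $\chi\in C_c^\infty(B)$ equal to $1$ for
$r\le d_4$. For a large integer $m\ge3$, exceeding the degree of $f$, put
\[
 h=\frac{Y_m(kr)}{Y_m(kd_3)},\quad W_m=\frac{2f\cos m\alpha}{h},\quad
 \Phi_1=\chi h\cos m\alpha,\quad\Phi_2=\chi h\sin m\alpha.
\]
As $m\to\infty$, we have $h=(d_3/r)^m(1+o(1))$ and $h'=O(m(d_3/r)^m)$, locally
uniformly in $r>0$. Thus $W_m\to0$ uniformly.

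The functions $f_i=(\Delta+W+W_m)\Phi_i$, defined for $r>0$, vanish near the
center. In $L^2$ they satisfy
\[
 f_1=f(1+\cos2m\alpha)+o(1),\qquad f_2=f\sin2m\alpha+o(1).
\]
So $f_1\to f$ and $f_2\to0$ weakly. Let $G_m=G(W+W_m)$. Since $G$ is compact,
$G_mf_1\to Gf$ and $G_mf_2\to0$ in norm.

Given $s\in L^2(\Omega)$, consider the following system for $c\in\bbR^2$ and
$u_0\in H^2(D)$, with the Robin condition:
\begin{equation}\label{model}
 (\Delta+W+W_m)u_0+c_1f_1+c_2f_2=s,\qquad\langle f_i,u_0\rangle=\gamma c_i.
\end{equation}
Eliminating $u_0$ leaves a system for $c$ with matrix
$\gamma\delta_{ij}+\langle f_i,G_mf_j\rangle$. This tends to
$\operatorname{diag}(-1/t,\gamma)$. For large $m$, \eqref{model} is therefore
uniquely solvable, and the operator $s\mapsto u_0|_\Omega$ converges in norm to
$\cG(W)+t\,g\otimes g$. We fix $m$ so large that the error is less than
$\epsilon/2$, and $k^2+W_m\ge k^2/2$.

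The function $u=u_0+c_1\Phi_1+c_2\Phi_2$ equals $u_0$ on $\Omega$, and solves
$(\Delta+W+W_m)u=s$ for $r>0$. Let $b_1,b_2$ be the coefficients of
$J_m(kr)\cos m\alpha$ and $J_m(kr)\sin m\alpha$ in $u_0$ near the center.
Green's formula in $B$ gives
\[
 C_mb_i=\sum_jc_j\langle\Phi_i,f_j\rangle+\langle f_i,u_0\rangle,
\]
with a real constant $C_m\ne0$. As $m$ exceeds the degree of $f$, we have
$\langle\Phi_i,W_m\Phi_j\rangle=0$. Hence $\langle\Phi_i,f_j\rangle$ is a
multiple of $\delta_{ij}$.

The second condition in~\eqref{model} thus says that $b_i$ is a fixed real
multiple of $c_i$. Equivalently, near the center the $n$th Fourier coefficient
of $u$ is proportional to $Z_{|n|}(r)$, where
\[
 Z_n=J_n(kr)\ \text{ for }n\ne m,\qquad Z_m=Y_m(kr)+\sigma_mJ_m(kr),
\]
for some $\sigma_m\in\bbR$.

Fix $d_0<\min\{d_1,1/(2k)\}$ with $Z_m(d_0)\ne0$. Then~\eqref{model} is
equivalent to a boundary value problem on $D\setminus\{r\le d_0\}$. On $r=d_0$,
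the operator $r\pa_r$ is required to act on the $n$th Fourier coefficient as
multiplication by the value of $rZ'_{|n|}/Z_{|n|}$ at $d_0$. This problem is
Fredholm and uniquely solvable. Its solution operator depends continuously, in
norm, on uniformly small changes of these multipliers.

\subsection{Replacing the multipole by a well}
For $d<d_0$, let $W'$ equal $\mu^2/d^2$ for $r<d$, and $W+W_m$ elsewhere. Let
$z_n(r)$ be $r$ times the logarithmic derivative of the regular radial solution
of order $n\ge0$. We choose $\mu=\mu(d)$ so that, as $d\to0$,
\begin{equation}\label{DN}
 \sup_n\big|z_n(d_0)-d_0Z_n'(d_0)/Z_n(d_0)\big|\to0.
\end{equation}
At the edge of the well, $z_n(d)+n=\mu J_{n-1}(\mu)/J_n(\mu)$. Let $\mu_0$ be
the first positive zero of $J_{m-1}$. This zero is simple, and
$dZ'_m(d)/Z_m(d)\to-m$. We can therefore choose $\mu(d)\to\mu_0$ so that
$z_m(d)=dZ_m'(d)/Z_m(d)$. The term $n=m$ in~\eqref{DN} then vanishes.

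By Siegel's theorem, Bessel functions $J_n$ of different non-negative integer
orders have no common positive zero~\cite[\S15.28]{Wts}. As $m\ge3$, it follows
that $J_{n-1}(\mu_0)\ne0$ for all $n\ge0$ with $n\ne m$. For each such $n$, the
number $z_n(d)+n$ stays away from zero. For $d<r<d_0$ the regular solution is
proportional to $J_n(kr)+\sigma_nY_n(kr)$, where
\[
 \sigma_n=-\frac{J_n(kd)}{Y_n(kd)}\cdot
 \frac{z_n(d)-n+o(1)}{z_n(d)+n+o(1)}\longrightarrow0.
\]
The last quotient is read as $1$ if $z_n(d)=\infty$. Thus each term
in~\eqref{DN} tends to zero.

For uniformity, let $n>\max\{2\mu,m\}$. For $r\le d_0$ we have
$0<r^2W'\le\mu^2$. The Riccati equation
\[
 rz_n'=n^2-r^2W'-z_n^2,\qquad z_n(0)=n,
\]
then keeps $z_n$ in $[n/2,n]$. The same is true of $z^0_n=rZ_n'/Z_n$. For $r>d$
their difference satisfies $r(z_n-z_n^0)'=-(z_n+z_n^0)(z_n-z^0_n)$. So it is at
most $n(d/d_0)^n$ at $r=d_0$, and~\eqref{DN} follows.

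For small $d$, the equation $(\Delta+W')u=s$ on $D$ therefore reduces to a small
perturbation of the boundary value problem above. Hence $W'$ is admissible, and
$\|\cG(W')-\cG(W)-t\,g\otimes g\|<\epsilon$.\qed

\end{document}
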